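\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N_+}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Curvature Condition for a PDE with\\ Two Sobolev-Hardy Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of
\[
\Delta u+\lambda\frac{u^{2^*(s_1)-1}}{|x|^{s_1}}+\frac{u^{2^*(s_2)-1}}{|x|^{s_2}}=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is bounded and smooth and $0\in\partial\Omega$. For $0<s_2<s_1<2$, Li and Lin found a least-energy solution when the mean curvature at $0$ is negative. We replace this hypothesis by a necessary and sufficient one. Let $\varphi$ be smooth, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Every domain given by $x_N>\varphi(x')$ near $0$ carries a least-energy solution if and only if the first nonzero number among $\Delta^j\varphi(0)$, $1\le j\le\frac{N+1}2$, exists and is negative, and $\varphi=O(|x'|^{j+1})$ for this $j$. Otherwise, some such domain carries no positive solution of any energy. The endpoints $s_1=2$ and $s_2=0$ are also treated.
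\end{abstract}

\section{Introduction}

For $N\ge3$ and $0\le s\le2$, write $2^*(s)=\frac{2(N-s)}{N-2}$. This paper is about the way the shape of the boundary at the singular point decides the solvability of
\begin{equation}\label{eq}
\begin{cases}
\Delta u+\lambda\dfrac{u^{p_1}}{|x|^{s_1}}+\dfrac{u^{p_2}}{|x|^{s_2}}=0\quad\text{in }\Omega,\\[2mm]
u>0\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).
\end{cases}
\end{equation}
Here $0\le s_2<s_1\le2$, $p_i=2^*(s_i)-1$ and $\lambda\in\R$. We call a domain $\Omega$ \emph{admissible} if it is bounded and $C^\infty$, $0\in\partial\Omega$, and, in the case $s_1=2$, the operator $-\Delta-\lambda|x|^{-2}$ is coercive on $H^1_0(\Omega)$. Coercivity is automatic for $\lambda<\frac{(N-2)^2}4$. After a rotation,
\begin{equation}\label{graph}
\Omega=\{x_N>\varphi(x')\}\ \text{ near }0,\qquad \varphi(0)=0,\quad\nabla\varphi(0)=0,
\end{equation}
and the mean curvature at $0$ is $H(0)=\Delta\varphi(0)/(N-1)$. Set
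\begin{gather*}
\varPhi(u)=\frac12\int_\Omega|\nabla u|^2-\frac{\lambda}{p_1+1}\int_\Omega\frac{(u^+)^{p_1+1}}{|x|^{s_1}}-\frac1{p_2+1}\int_\Omega\frac{(u^+)^{p_2+1}}{|x|^{s_2}},\\
c(\Omega)=\inf_{0\le u\in H^1_0(\Omega),\ u\not\equiv0}\ \max_{\tau\ge0}\varPhi(\tau u).
\end{gather*}
A solution with $\varPhi(u)=c(\Omega)$ is a \emph{least-energy solution}.

The problem originates in the search for extremals of the Caffarelli-Kohn-Nirenberg inequalities \cite{CKN}. The role of the curvature was discovered by Ghoussoub and Kang \cite{GK}, and their work led to the following results.

\begin{athm}
Let $\Omega$ be admissible and $H(0)<0$. A least-energy solution of \eqref{eq} exists in each of these cases:

\noindent(i) $\lambda=0$ and $s_2>0$ (Ghoussoub-Robert \cite{GR1,GR2});

\noindent(ii) $s_1=2$ and $\lambda\le\frac{N^2-1}4$, where $\lambda>0$ and $N\ge4$ if $s_2=0$ (Chern-Lin \cite{ChL} for $\lambda<\frac{(N-2)^2}{4}$, Ghoussoub-Robert \cite{GR3});

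\noindent(iii) $0=s_2<s_1<2$, $\lambda>0$ and $N\ge4$ (Hsia-Lin-Wadade \cite{HLW}).
\end{athm}

\begin{athm}[Li-Lin \cite{LL}]\label{thmB}
The same conclusion holds for $0<s_2<s_1<2$ and every $\lambda\in\R$.
\end{athm}

For $\lambda=0$, Demyanov and Nazarov \cite{DN} weakened $H(0)<0$ to a condition of \emph{average concavity}, which allows all curvatures to vanish at $0$. See also Nazarov \cite{Na}, who describes such hypotheses as close to optimal. Later work on \eqref{eq} has mostly concerned the reversed range $s_1<s_2$, $\lambda<0$, and its subcritical variants \cite{CZZ,TT,HeL}. Pohozaev's identity rules out solutions when $\Omega$ is star-shaped about $0$, and the stability of this obstruction is studied in \cite{GMR}. A large gap remains between these sufficient conditions and star-shapedness. For example, Zeng \cite{Z} asks whether, when $H(0)=0$, negative scalar curvature of $\partial\Omega$ at $0$ pushes the Sobolev-Hardy constant below that of the half-space.

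We determine exactly which local shapes of the boundary force existence. Throughout, we assume
\begin{equation}\label{range}
\begin{aligned}
&\lambda<\tfrac{N^2}4&&\text{if }s_1=2,\\
&\lambda>0,\text{ and either }N\ge4\text{ or }s_1<1,&&\text{if }s_2=0.
\end{aligned}
\end{equation}
This is no restriction in the range of Theorem \ref{thmB}. Put
\[
\kappa=\tfrac N2\quad\text{if }s_1<2,\qquad \kappa=\sqrt{\tfrac{N^2}4-\lambda}\quad\text{if }s_1=2.
\]

\begin{thm}\label{main}
Let $\varphi$ be $C^\infty$ near $0\in\R^{N-1}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The following are equivalent.

\smallskip
\noindent(i) Problem \eqref{eq} has a least-energy solution in every admissible domain satisfying \eqref{graph}.

\smallskip
\noindent(ii) Problem \eqref{eq} has a solution in every admissible domain satisfying \eqref{graph}.

\smallskip
\noindent(iii) There is an integer $j$ such that
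\begin{equation}\tag{C}\label{C}
\begin{gathered}
1\le j\le\kappa+\tfrac12,\qquad \varphi(x')=O(|x'|^{j+1}),\\
\Delta^i\varphi(0)=0\ \text{ for }1\le i<j,\qquad \Delta^j\varphi(0)<0.
\end{gathered}
\end{equation}
\end{thm}

Apart from the bound on $j$, condition \eqref{C} with $j=1$ is $H(0)<0$. With $j=2$ it says that the second fundamental form vanishes at $0$ and $\Delta_{\partial\Omega}H(0)<0$. For $s_1<2$ and $N=3,4$, these are the only two possibilities.

Here are some examples with $s_1<2$. The function $-|x'|^6$ satisfies \eqref{C} exactly when $N\ge5$. The function $-|x'|^4$ always satisfies it. But $\e x_1x_2-|x'|^4$ with $\e\ne0$ never does, although for small $\e$ its graph has negative mean curvature in a punctured neighborhood of $0$. For $s_1=2$ and $\lambda>\frac{N^2-1}4$, Theorem \ref{main} shows that no local condition can guarantee a solution.

When $\lambda=0$, \eqref{C} is the smooth case of the hypotheses in \cite{DN,Na}, and we do not claim its sufficiency as new in that case. The main point of this paper is its necessity, which to our knowledge is new even for $\lambda=0$.

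The domains without solutions are explicit. Fix a bounded smooth convex domain $D$ with $D\cap B_3=\rn\cap B_3$, and $\zeta\in C_0^\infty(B_3)$ with $\zeta=1$ on $B_2$. For small $\delta>0$, let
\[
D_\delta=\big\{x+\zeta(x)\,\delta^{-1}\varphi(\delta x')\,e_N\ \big|\ x\in D\big\},\qquad\Omega_\delta=\delta D_\delta.
\]
Then $D_\delta$ is an $O(\delta)$ perturbation of $D$ in every $C^l$ norm, and $\Omega_\delta$ satisfies \eqref{graph}. In general $\Omega_\delta$ is not star-shaped about $0$.

\begin{thm}\label{non}
If \eqref{C} holds for no $j$, then for all small $\delta$ the domain $\Omega_\delta$ is admissible and \eqref{eq} has no solution in $\Omega_\delta$.
\end{thm}

As a consequence, we can say when the sharp inequality of the half-space holds locally in a curved domain. Let
\[
S(s;\Omega)=\inf\Big\{\int_\Omega|\nabla u|^2\ \Big|\ u\in C_0^\infty(\Omega),\ \int_\Omega\frac{|u|^{2^*(s)}}{|x|^s}=1\Big\}.
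\]

\begin{cor}\label{cor}
Let $0<s<2$ and let $\Omega$ be a smooth domain satisfying \eqref{graph}. Then $S(s;\Omega\cap B_r)=S(s;\rn)$ for all small $r$ if and only if \eqref{C}, with $\kappa=\frac N2$, holds for no $j$.
\end{cor}

If $H(0)=0$ and the scalar curvature at $0$ is negative, the second fundamental form does not vanish, so \eqref{C} fails. Thus the question in \cite{Z} has a negative answer.

The proof of Theorem \ref{non} expands Pohozaev's identity to second order in the deviation of $\partial\Omega$ from its tangent plane, and shows that the quadratic term is positive. A positivity of this kind also underlies the compactness theory of the Yamabe problem \cite{KMS}. In our problem the entire solutions are not explicit, and we use neither their uniqueness nor their nondegeneracy. The sign comes from their monotonicity in the latitude, which provides a positive solution of the linearized equation in the first angular mode. We measure all errors against the size of the solution at the same scale. For this reason no energy bound and no decomposition into bubbles is needed.

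Section 2 contains the facts we need about entire solutions. Least-energy solutions are constructed in Section 3, and Theorem \ref{non} is proved in Section 4. Two steps require an additional argument when $s_2=0$, and this is given in Section 5. The case $N=3$, $s_2=0$, $s_1\ge1$, $\lambda>0$ is not settled here. For $s_2=0$ and $\lambda\le0$, least-energy solutions never exist (see \cite{LL}).

\section{Symmetry of Entire Solutions}

We identify $\R^N\setminus\{0\}$ with the cylinder $\R\times S^{N-1}$ by
\[
x=e^t(\omega\cos\theta,\sin\theta),\qquad \omega\in S^{N-2},\quad|\theta|\le\tfrac\pi2.
\]
In Sections 2--4, derivatives, distances and integrals refer to the metric $dt^2+d\theta^2+\cos^2\theta\,d\omega^2$. The half-space becomes $\Sigma=\{\theta>0\}=\R\times S_+$, where $S_+$ is the upper hemisphere. We write $\bar g$ for the mean of a function $g$ over $\omega$, and $g^\perp=g-\bar g$. We fix a smooth function $\beta(\theta)$ which equals $1$ near $0$ and vanishes for $\theta\ge\frac\pi4$.

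Let $a=\frac{N-2}2$ and $w=|x|^au$. Then
\[
\varPhi=\int\frac{|\nabla w|^2+a^2w^2}2-\lambda\frac{(w^+)^{p_1+1}}{p_1+1}-\frac{(w^+)^{p_2+1}}{p_2+1},
\]
and \eqref{eq} becomes
\begin{equation}\label{cyl}
\Delta w+f(w)=0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega,
\end{equation}
with $f(w)=-a^2w+\lambda|w|^{p_1-1}w+|w|^{p_2-1}w$. The energy space is now $H^1_0$ in the sense of the cylinder. Note that $f\in C^{1,\alpha}_{loc}(\R)$ for some $\alpha\in(0,1)$, and
\[
\kappa^2=N-1-f'(0)>0.
\]
The first Dirichlet eigenvalue of $S_+$ is $N-1$, with eigenfunction $\sin\theta$. Hence $-\Delta-f'(0)$ is coercive on $\{\theta>-\e\}$ for small $\e$. In particular $\Omega_\delta$ is admissible for small $\delta$. By the Brezis-Kato lemma \cite{BK} and elliptic estimates on unit slabs, an $H^1_0$ solution of \eqref{cyl} is $C^{3,\alpha}$ up to the boundary and tends to $0$ as $|t|\to\infty$.

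For very negative $t$, a domain satisfying \eqref{graph} is given by $\theta>h(t,\omega)$, where $\sin h=e^{-t}\varphi(e^t\omega\cos h)$. By the implicit function theorem, $h$ is a smooth function of $(e^t,\omega)$ up to $e^t=0$. If $\varphi=O(|x'|^k)$ with $k\ge2$, then
\begin{equation}\label{h}
h(t,\omega)=e^{-t}\varphi(e^t\omega)+O(e^{(3k-3)t}),
\end{equation}
and this expansion may be differentiated. We also recall that the homogeneous Taylor terms of $\varphi$ of odd degree have mean zero on $S^{N-2}$, while the mean of the term of degree $2i$ is a positive multiple of $\Delta^i\varphi(0)$.

For a solution $w$, let $\mu(t)$ be its value on the axis $\theta=\frac\pi2$.

\begin{lem}\label{harnack}
Let $G=\Sigma$, or $G=D_\delta$ with $\delta$ small, and let $0<w\le M$ be a classical solution of \eqref{cyl} in $G$. Put $G_t=G\cap([t-2,t+2]\times S^{N-1})$, where $t\le0$ if $G=D_\delta$. Then
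\[
\|w\|_{C^{3,\alpha}(G_t)}\le C\mu(t),\qquad w\ge c\,\mu(t)\dist(\cdot,\partial G)\ \text{ in }G_t,
\]
with $c,C>0$ independent of $w$, $t$ and $\delta$. If $G=D_\delta$, one may replace $G_0$ by $G\cap\{t\ge-2\}$.
\end{lem}

\begin{proof}
The function $w$ solves a linear equation with the bounded potential $f(w)/w$, and the domains are uniformly smooth. Harnack's inequality, in the interior and up to a boundary portion where the solution vanishes (see \cite{BCN}), gives $w\le C\mu(t)$ in a neighborhood of $G_t$. The first estimate follows from $W^{2,p}$ and Schauder estimates. The second follows from the interior Harnack inequality and Hopf's barrier.
\end{proof}

Limits of solutions divided by $\mu(t)$ may solve the linear problem
\begin{equation}\label{lin}
\Delta W+f'(0)W=0\ \text{ in }\Sigma,\qquad W=0\ \text{ on }\partial\Sigma.
\end{equation}
The next lemma therefore covers both equations. For extremals with $\lambda=0$, axial symmetry was proved in \cite{GR1}. Here no decay is assumed.

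\begin{lem}\label{sym}
(i) Let $W>0$ be a bounded solution of \eqref{cyl} in $\Sigma$, or any positive solution of \eqref{lin}. Then $W$ is independent of $\omega$, and for every $t$,
\[
W_{\theta\theta}(t,0)=0,\qquad\inf_{0\le\theta<\pi/2}\frac{W_\theta(t,\theta)}{\cos\theta}>0.
\]
(ii) If $W>0$ solves \eqref{lin} for $t\le0$ only, then $|W^\perp|+|\nabla W^\perp|\to0$ uniformly as $t\to-\infty$.
\end{lem}

\begin{proof}
{\bf Step 1.} \emph{The linear equation.} Let $Y_i$ be the Dirichlet eigenfunctions of $S_+$, with $Y_1>0$, and let $y_i(t)=\int_{S_+}WY_i$. Then $y_i''=\kappa_i^2y_i$, where $\kappa_1=\kappa$ and $\kappa_i>\kappa$ for $i\ge2$. Since $|Y_i|\le C_iY_1$ and $W>0$, we have $|y_i|\le C_iy_1=O(e^{\kappa|t|})$. Hence $y_i(t)=y_i(0)e^{\kappa_it}$ for $i\ge2$. Together with elliptic estimates, this gives (ii). If $W$ is defined for all $t$, then $y_i\equiv0$ for $i\ge2$. So $W$ is a positive function of $t$ times $\sin\theta$, and (i) holds.

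\smallskip
{\bf Step 2.} \emph{Rotating planes.} Let $W$ be a bounded solution of \eqref{cyl}. We adapt the method of \cite{GNN,BeN}. Fix $\omega_0\in S^{N-2}$, and let $\vartheta\in(0,\pi)$ be the polar angle of $(x'\cdot\omega_0,x_N)$. For $0<\tau\le\frac\pi2$, let $L_\tau\subset S_+$ be the lune $\{0<\vartheta<\tau\}$. Let $W^\tau$ be $W$ composed with the reflection $\vartheta\mapsto2\tau-\vartheta$, and put $z_\tau=W^\tau-W$. Then $|\Delta z_\tau|\le C_0|z_\tau|$ in $\R\times L_\tau$, and $z_\tau\ge0$ on the boundary of this set.

Multiplying the equation of $z_\tau$ by $e^{-2|t|}z_\tau^-$, we get
\[
\int|\nabla(e^{-|t|}z_\tau^-)|^2\le(C_0+1)\int(e^{-|t|}z_\tau^-)^2.
\]
By Poincar\'e's inequality on each sphere $\{t\}\times S^{N-1}$, there is $\e_0>0$ such that
\begin{equation}\label{narrow}
\{z_\tau<0\}\subset\R\times L\ \text{ with }|L|\le\e_0\quad\Longrightarrow\quad z_\tau\ge0.
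\end{equation}
In particular $z_\tau\ge0$ for small $\tau$.

Suppose that $z_\tau\ge0$ for some $\tau<\frac\pi2$. Choose a compact $K\subset L_\tau$ with $|L_\tau\setminus K|<\e_0/2$. We claim that $z_\tau\ge c\mu(t)$ on $\R\times K$. If not, Lemma \ref{harnack} shows that a sequence $z_\tau(t_n+\cdot)/\mu(t_n)$ converges to some $Z\ge0$ which satisfies $\Delta Z\le C_0Z$, vanishes at an interior point, and is positive on the face $\vartheta=0$. This contradicts the strong maximum principle.

Since $|z_{\tau'}-z_\tau|\le C|\tau'-\tau|\mu(t)$ on $\R\times K$, the claim and \eqref{narrow} give $z_{\tau'}\ge0$ for $\tau'$ near $\tau$. Thus $z_\tau\ge0$ for all $\tau\le\frac\pi2$ and all $\omega_0$. It follows that $W$ is independent of $\omega$ and that $W_\theta\ge0$.

\smallskip
{\bf Step 3.} The equation gives $W_{\theta\theta}(t,0)=0$, and Hopf's lemma gives $W_\theta(t,0)>0$. The function $(x_1\partial_N-x_N\partial_1)W=\omega_1W_\theta$ solves the linearized equation. It is nonnegative for $x_1>0$ and vanishes for $x_1=0$. Hence it is positive for $x_1>0$, and Hopf's lemma on the axis shows that $W_\theta/\cos\theta$ has a positive limit as $\theta\to\frac\pi2$.
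\end{proof}

\begin{lem}\label{decay}
If $0<W\in H^1_0(\Sigma)$ solves \eqref{cyl}, then $\mu(t)\asymp W_\theta(t,0)\asymp e^{-\kappa|t|}$.
\end{lem}

\begin{proof}
Let $y(t)=\int_{S_+}W\sin\theta$. By Lemma \ref{harnack}, $y\asymp\mu\asymp W_\theta(t,0)$, and $y''=(\kappa^2+q)y$ with $|q|\le Cy^\alpha$. Since $y\to0$, comparison shows that $y$ decays exponentially, so $q\in L^1(\R)$. The linear equation for $y$ then has, at each end, a basis of solutions asymptotic to $e^{\pm\kappa t}$. The lemma follows.
\end{proof}

\section{Existence of Least-Energy Solutions}

Let $c_1=c(\Sigma)$. If $w\ge0$ and $w\not\equiv0$, then $\tau^{-p_1}\frac{d}{d\tau}\varPhi(\tau w)$ is strictly decreasing and changes sign. So $\tau\mapsto\varPhi(\tau w)$ has exactly one positive critical point, which is its maximum. In particular, every solution in $\Omega$ has energy at least $c(\Omega)$.

For $0<s_2<s_1<2$, the following lemma is essentially contained in \cite{LL}. We include a short proof that covers all of \eqref{range}.

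\begin{lem}\label{compact}
There is a least-energy solution in $\Sigma$. If $\Omega$ is admissible and $c(\Omega)<c_1$, there is also one in $\Omega$.
\end{lem}

\begin{proof}
Let $G$ be $\Sigma$ or $\Omega$. The mountain pass theorem gives $w_n\in H^1_0(G)$ with $\varPhi'(w_n)\to0$ and $\varPhi(w_n)\to c_*\in(0,c(G)]$. We have
\begin{equation}\label{lsc}
\begin{aligned}
\varPhi(w)-\frac{\varPhi'(w)w}{p_1+1}={}&\Big(\frac12-\frac1{p_1+1}\Big)\int(|\nabla w|^2+a^2w^2)\\
&+\Big(\frac1{p_1+1}-\frac1{p_2+1}\Big)\int(w^+)^{p_2+1}.
\end{aligned}
\end{equation}
This bounds $w_n$ in $H^1$ if $s_1<2$. If $s_1=2$, the bound follows from coercivity, using $\varPhi(w)-\varPhi'(w)w/(p_2+1)$ instead.

Summing Sobolev's inequality over unit slabs, we get
\[
\int(w_n^+)^{p_2+1}\le C\|w_n\|_{H^1}^2\,\sup_{i\in\mathbb Z}\Big(\int_{i<t<i+1}(w_n^+)^{p_2+1}\Big)^{\frac{p_2-1}{p_2+1}}.
\]
If the left side tended to $0$, so would $\int(w_n^+)^{p_1+1}$ when $p_1>1$, by interpolation with $L^2$. Then $\varPhi'(w_n)w_n\to0$ and coercivity would give $w_n\to0$ in $H^1$, contrary to $c_*>0$. So, along a subsequence, there are integers $t_n$ with
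\begin{equation}\label{nonvan}
\int_{t_n<t<t_n+1}(w_n^+)^{p_2+1}\ge c>0.
\end{equation}
Let $W$ be a weak limit of $w_n(t_n+\cdot)$. If $s_2>0$, then $p_2+1<\frac{2N}{N-2}$, and $W\ne0$ by Rellich's theorem. For $s_2=0$ we show in Section 5 that $W\neq0$.

If $G=\Sigma$, or if $t_n\to-\infty$, then $W$ is a critical point of $\varPhi$ on $H^1_0(\Sigma)$. Testing with $W^-$ and using the strong maximum principle, we get $W>0$. The right side of \eqref{lsc} is weakly lower semicontinuous, so
\[
c_1\le\varPhi(W)\le c_*\le c(G).
\]
This proves the first statement. It also shows that $t_n$ is bounded when $G=\Omega$ and $c(\Omega)<c_1$. In that case the same reasoning shows that a translate of $W$ is a solution in $\Omega$ with energy $c(\Omega)$.
\end{proof}

As in \cite{DN,LL}, we now bend the entire solution to fit $\Omega$.

\begin{lem}\label{test}
For every admissible $\Omega$ we have $c(\Omega)\le c_1$, and $c(\Omega)<c_1$ if \eqref{C} holds. Test functions supported in any given neighborhood of $0$ suffice for both inequalities.
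\end{lem}

\begin{proof}
Take $j$ as in \eqref{C} if that condition holds, and $j=1$ otherwise. By \eqref{h},
\[
h=O(e^{jt}),\qquad\bar h=b\,e^{(2j-1)t}+O(e^{2jt}),
\]
where $b<0$ under \eqref{C}. Fix a very negative $t_0$ and a cut-off function $\chi(t)$ which equals $1$ for $t\le t_0-1$ and vanishes for $t\ge t_0$. Let $W$ be a least-energy solution in $\Sigma$. For $T\to-\infty$, put
\[
Z=\chi(t)W(t-T,\theta),\qquad\eta=\beta(\theta)h(t,\omega),\qquad I_\ell=\int_{-\infty}^{t_0}e^{\ell t-2\kappa|t-T|}\,dt.
\]
Define $w\in H^1_0(\Omega)$ by $w(t,\theta+\eta,\omega)=Z(t,\theta)$. This change of variables has Jacobian $1+\operatorname{div}(\eta\partial_\theta)+O(e^{2jt})$, and
\[
|\nabla w|^2=|\nabla Z|^2-2Z_\theta\nabla Z\cdot\nabla\eta+O(e^{2jt})|\nabla Z|^2.
\]
Since $Z$ is independent of $\omega$, only $\bar\eta$ contributes to the integrals of the terms linear in $\eta$. By Lemmas \ref{harnack} and \ref{decay}, the cut-off contributes $O(e^{2\kappa T})$. Therefore
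\[
\Psi(\tau):=\varPhi(\tau w)-\varPhi(\tau W)
\]
is a combination of $\tau^2$, $\tau^{p_1+1}$ and $\tau^{p_2+1}$ with coefficients $O(I_{2j-1}+e^{2\kappa T})=o(1)$. This proves $c(\Omega)\le c_1$. It also shows that the maximum point of $\varPhi(\tau w)$ tends to $1$, so
\begin{equation}\label{max}
\max_{\tau\ge0}\varPhi(\tau w)\le c_1+\Psi(1)+o(I_{2j-1}+e^{2\kappa T}).
\end{equation}

Let $F(w)=\int_0^wf$. Up to an error $O(I_{2j}+e^{2\kappa T})$, the number $\Psi(1)$ equals
\begin{multline*}
\int_\Sigma\Big(\frac12|\nabla Z|^2-F(Z)\Big)\operatorname{div}(\eta\partial_\theta)-Z_\theta\nabla Z\cdot\nabla\eta\\
=\frac12\int_{\partial\Sigma}\bar h\,Z_\theta^2+\int_\Sigma\eta Z_\theta\big(\Delta Z+f(Z)\big),
\end{multline*}
where we integrated by parts. The last integral is $O(e^{2\kappa T})$. Under \eqref{C}, Lemma \ref{decay} now gives
\[
\Psi(1)\le-c\,I_{2j-1}+C(I_{2j}+e^{2\kappa T}).
\]
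For $\ell>0$, the integral $I_\ell$ is comparable to $e^{\ell T}$, $|T|e^{2\kappa T}$ or $e^{2\kappa T}$, according as $\ell<2\kappa$, $\ell=2\kappa$ or $\ell>2\kappa$. Since $2j-1\le2\kappa$, we have $I_{2j}+e^{2\kappa T}=o(I_{2j-1})$. By \eqref{max}, $c(\Omega)<c_1$.
\end{proof}

\begin{rem}
No choice of $\varphi$ excludes solutions in \emph{all} domains. The computation above, with $h\equiv-\e$ and $\chi\equiv1$, gives $c(\{\theta>-\e\})<c_1$ for small $\e$. By density, this inequality is realized by a test function with compact support. Any bounded smooth domain in $\{\theta>-2\e\}$ which contains this support and satisfies \eqref{graph} carries a least-energy solution.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{non}}

We first derive Theorem \ref{main} and Corollary \ref{cor} from Theorem \ref{non}.

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{compact} and \ref{test} give (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial, and Theorem \ref{non} gives (ii)$\Rightarrow$(iii).
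\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\lambda=0$ and $s_2=s$. Then $c(\cdot)$ is a strictly increasing function of $S(s;\cdot)$. By Lemma \ref{test}, $S(s;\Omega\cap B_r)\le S(s;\rn)$, with strict inequality under \eqref{C}. If \eqref{C} fails, Theorem \ref{non} and Lemma \ref{compact} give $c(\Omega_\delta)\ge c_1$ for small $\delta$. It remains to note that $\Omega\cap B_r\subset\Omega_\delta$ for small $r$.
\end{proof}

We turn to Theorem \ref{non}. Problem \eqref{eq} is invariant under dilations. So we suppose that there are $\delta_n\to0$ and positive solutions $w_n\in H^1_0(D_{\delta_n})$ of \eqref{cyl}, and we show that \eqref{C} must hold. We pass to subsequences freely and usually omit the index $n$. Constants are independent of $n$, and $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$, uniformly in the variables under consideration.

\begin{lem}\label{bound}
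The sequence $M_n=\max w_n$ is bounded.
\end{lem}

\begin{proof}
Suppose that $M_n\to\infty$. Divide $w_n$ by $M_n$ and dilate by $M_n^{(p_2-1)/2}$ around a maximum point. The limit is a positive bounded solution of $\Delta V+V^{p_2}=0$, either in $\R^N$, or in a half-space with zero boundary values. By Gidas and Spruck \cite{GS1,GS2}, the half-space is impossible for $1<p_2\le\frac{N+2}{N-2}$, and $\R^N$ is impossible for $1<p_2<\frac{N+2}{N-2}$. This proves the lemma for $s_2>0$. The case $s_2=0$ is completed in Section 5.
\end{proof}

Lemma \ref{harnack} now applies with uniform constants. In particular, $\mu\in L^2(-\infty,0)$ for each $n$.

Fix an integer $k\ge2$ with $\varphi=O(|x'|^k)$. Let $P(\omega)$ be the Taylor term of degree $k$ of $\varphi$, restricted to $S^{N-2}$. It may be zero. From now on we write $h(t,\omega)$ for $h(t+\log\delta,\omega)$, so that $D_\delta=\{\theta>h\}$ for $t\le0$. Set
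\[
\rho(t)=(\delta e^t)^{k-1},\qquad J_\ell=\int_{-\infty}^0(\delta e^t)^\ell\mu(t)^2\,dt,\qquad J=J_{2k-2}=\int_{-\infty}^0\rho^2\mu^2\,dt.
\]
By \eqref{h},
\begin{equation}\label{hP}
h=\rho P+O(\delta\rho)\qquad\text{for }t\le0,
\end{equation}
and this too may be differentiated.

\medskip
\noindent{\bf Pohozaev's identity.}
The vector field $w_t\nabla w-(\frac12|\nabla w|^2-F(w))\partial_t$ has zero divergence, and it tends to $0$ as $t\to-\infty$. With $\nu$ the outer normal, this gives
\[
\int_{\partial D_\delta}\langle\partial_t,\nu\rangle|\nabla w|^2\,d\sigma=0.
\]
On $\partial D$ we have $\langle\partial_t,\nu\rangle\ge0$ by convexity, with strict inequality near a point farthest from the origin. On $\partial D_\delta\cap\{t\ge0\}$ we have $|\nabla w|\asymp\mu(0)$. So this part of the boundary contributes at least $c\mu(0)^2$. For $t\le0$ we have $\langle\partial_t,\nu\rangle d\sigma=h_t\cos^{N-2}h\,d\omega\,dt$ and $|\nabla w|^2=(1+O(\rho^2))w_\theta^2$. Hence
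\begin{equation}\label{poh}
c\mu(0)^2+\int_{-\infty}^0\int_{S^{N-2}}h_t\,w_\theta(t,h,\omega)^2\,(1+O(\rho^2))\,d\omega\,dt\le0.
\end{equation}
Since $|h_t|\le C\delta e^t$ and $\mu\le C$, a first consequence is that $\mu(0)\to0$.

\medskip
\noindent{\bf Passage to a fixed domain.}
For $t\le0$, extend $w$ across $\theta=h$ by a higher order reflection in the variable $\theta-h$. The extension, still called $w$, satisfies the $C^{3,\alpha}$ bound of Lemma \ref{harnack} on $\{\theta\ge-\frac\pi8\}$. The function $\mathcal R=\Delta w+f(w)$ is locally $O(\mu)$ in $C^{1,\alpha}$ and vanishes for $\theta\ge h$. Therefore
\begin{equation}\label{R}
|\mathcal R|\le C\rho^{1+\alpha}\mu,\qquad|\nabla\mathcal R|\le C\rho^\alpha\mu\qquad\text{in }\Sigma\cap\{t\le0\}.
\end{equation}

\begin{lem}\label{growth}
If $\ell>2\kappa$, then $J_\ell\le C\delta^\ell\mu(0)^2$.
\end{lem}

\begin{proof}
Fix $\kappa'\in(\kappa,\ell/2)$ and let $y(t)=\int_{S_+}w\sin\theta$. Then $y\asymp\mu$ and $|y'|\le Cy$. Since $w=O(\rho\mu)$ on $\partial\Sigma$, \eqref{R} gives
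\[
y''=\big(\kappa^2+O(\delta+y^\alpha)\big)y.
\]
So there is $\e_0>0$ such that $y''\le\kappa'^2y$ wherever $y\le\e_0$. Let $(t_1,0]$, with $t_1\ge-\infty$, be the maximal interval on which $y<\e_0$. Variation of constants gives, on this interval,
\[
y(t)\le y(0)\cosh\kappa't+\frac{|y'(0)|}{\kappa'}\sinh\kappa'|t|\le Ce^{\kappa'|t|}y(0).
\]
For $t\le t_1$ we have $y(t)\le C=C\e_0^{-1}y(t_1)$. Thus $\mu(t)\le Ce^{\kappa'|t|}\mu(0)$ for all $t\le0$, and the lemma follows by integration.
\end{proof}

On $\overline\Sigma\cap\{t\le0\}$, put
\[
v=w^\perp=w-\bar w,\qquad\psi=\partial_\theta\bar w.
\]
Since $\mu(0)\to0$, the functions $w/\mu(0)$ converge in $C^3_{loc}$ to a positive solution of \eqref{lin} in $\{t\le0\}$. By Lemma \ref{sym}(ii), we can choose $T=T_n\to-\infty$ so slowly that
\begin{equation}\label{slow}
\|v\|_{C^1(\Sigma\cap\{T-1\le t\le T\})}=o(1)\mu(0),\qquad\delta\int_{T-1}^0\mu^2\,dt=o(1)\mu(0)^2.
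\end{equation}

Now let $t_n\le T_n$ be arbitrary. A subsequence of $w_n(t_n+\cdot)/\mu_n(t_n)$ converges in $C^3_{loc}(\overline\Sigma)$. If $\mu_n(t_n)\to0$, the limit is a positive solution of \eqref{lin}. Otherwise it is a multiple of a bounded positive solution of \eqref{cyl}. Lemma \ref{sym}(i) applies in both cases. Averaging in $\omega$ is averaging over rotations, so it preserves $C^3$ convergence. Moreover, $\psi$ vanishes on the axis, so $\psi/\cos\theta$ is controlled by second derivatives of $\bar w$. We conclude that, uniformly for $t\le T$,
\begin{equation}\label{close}
\begin{gathered}
|v|+|\nabla v|+|\nabla^2v|=o(1)\mu,\qquad c\mu\cos\theta\le\psi\le C\mu\cos\theta\qquad\text{in }\overline\Sigma,\\
w_{\theta\theta}=o(1)\mu\qquad\text{on }\partial\Sigma.
\end{gathered}
\end{equation}

Let $\chi(t)$ be a translate of a fixed cut-off function, with $0\le\chi\le1$, $\chi=1$ for $t\le T-1$ and $\chi=0$ for $t\ge T$. The following second order form of \eqref{poh} is the main step.

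\begin{lem}\label{key}
There is $c>0$ such that, for large $n$,
\begin{equation}\label{keyineq}
c\mu(0)^2+c\,\|P^\perp\|_{L^2(S^{N-2})}^2\,J+\int_{\partial\Sigma}\chi^2\,\bar h_t\,\psi^2\le o(1)J.
\end{equation}
\end{lem}

We postpone its proof and finish the argument.

\begin{proof}[Proof of Theorem \ref{non}]
Let $k_0\le\infty$ be the vanishing order of $\varphi$ at $0$. Let $m\le\infty$ be the vanishing order of the mean of $\varphi$ over $|x'|=r$. Then $m\ge k_0$. If $m$ is finite, it is even, and this mean equals $br^m+O(r^{m+1})$ with $b\ne0$. Condition \eqref{C} says that
\[
m\le2\kappa+1,\qquad m\le2k_0-2,\qquad b<0.
\]
Suppose it fails. A finite $m$ cannot equal $2k_0-1$, so one of three cases occurs.

\smallskip
\emph{Case 1: $k_0<\infty$ and $m\ge2k_0$.} Take $k=k_0$. Then $P^\perp=P\ne0$. By \eqref{h}, $|\bar h_t|\le C(\delta e^t)^{2k-1}$, so the integral in \eqref{keyineq} is $O(\delta)J$. Thus \eqref{keyineq} is impossible for large $n$.

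\smallskip
\emph{Case 2: $m\le2k_0-2<\infty$ and $b>0$.} Take $k=k_0$. By \eqref{h}, $\bar h_t\ge c(\delta e^t)^{m-1}$. By \eqref{slow} and \eqref{close}, the integral in \eqref{keyineq} is at least $cJ_{m-1}-o(1)\mu(0)^2$. Since $J\le\delta J_{m-1}$, we again have a contradiction.

\smallskip
\emph{Case 3: $k_0=\infty$, or $2\kappa+1<m\le2k_0-2<\infty$.} We can choose integers $k\le k_0$ and $\ell>2\kappa$ with $\ell\le\min\{m-1,2k-2\}$. Then $|\bar h_t|\le C(\delta e^t)^\ell$ and $J\le J_\ell$. So \eqref{keyineq} and Lemma \ref{growth} give $\mu(0)^2\le CJ_\ell\le C\delta^\ell\mu(0)^2$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $z=\chi v$ and $E^2=J+\mu(0)^2$, and write $\|\cdot\|$ for the norm of $H^1(\Sigma)$. Let
\[
\mathcal L=\Delta+f'(\bar w),\qquad B(z,\phi)=\int_\Sigma\nabla z\cdot\nabla\phi-f'(\bar w)z\phi,\qquad Q=B(z,z).
\]
All integrals below converge because $\mu\in L^2(-\infty,0)$.

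\smallskip
{\bf Step 1.} \emph{The linear problem for $z$.} Subtracting from the equation its mean, we get
\[
\mathcal Lv=\mathcal R^\perp-\big[f(\bar w+v)-f(\bar w)-f'(\bar w)v\big]^\perp.
\]
For $t\le T$, the expression in brackets is $o(1)|v|$ by \eqref{close}. Also $\mathcal Lz=\chi\mathcal Lv+2\chi'v_t+\chi''v$. So \eqref{R} and \eqref{slow} give $\|\mathcal Lz\|_{L^2}=o(1)(E+\|z\|)$. By Green's formula,
\begin{equation}\label{green}
-\int_{\partial\Sigma}z_\theta\,\phi=B(z,\phi)+o(1)(E+\|z\|)\|\phi\|\qquad\text{for }\phi\in H^1(\Sigma).
\end{equation}

Next, $w(t,0,\omega)=-h\int_0^1w_\theta(t,\tau h,\omega)\,d\tau$. By \eqref{close} and the $C^3$ bound on $w$, this integral differs from $\psi(t,0)$ by a function which is $o(1)\mu$ together with its first derivatives. By \eqref{hP}, $h_t-(k-1)h$ is $O(\delta\rho)$ together with its first derivatives. Hence, on $\partial\Sigma\cap\{t\le T\}$,
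\begin{equation}\label{bv}
v=-h^\perp\psi+\xi_1,\qquad h_t^\perp\psi=-(k-1)v+\xi_2,\qquad|\xi_i|+|\nabla\xi_i|=o(1)\rho\mu.
\end{equation}

\smallskip
{\bf Step 2.} \emph{The sign of $Q$.} Let $\gamma=z/\psi$ and $A=\int_\Sigma\psi^2(\gamma_t^2+\gamma_\theta^2)$. We claim that
\begin{equation}\label{QA}
Q\ge A-o(1)\|z\|^2.
\end{equation}
Differentiate $\Delta\bar w+\overline{f(w)}=\overline{\mathcal R}$ in $\theta$. By \eqref{R} and \eqref{close}, for $t\le T$ and away from the axis,
\[
\mathcal L\psi=\frac{N-2}{\cos^2\theta}\,\psi+o(1)\mu,\qquad\text{and}\qquad\psi_\theta=o(1)\mu\ \text{ on }\partial\Sigma.
\]
Now integrate the identity $|\nabla z|^2=\psi^2|\nabla\gamma|^2+\nabla(z^2/\psi)\cdot\nabla\psi$ by parts. The axis contributes nothing, because $|z|\le C\mu\cos\theta$ and so $\gamma$ is bounded. We obtain
\[
Q=A+\int_\Sigma\frac{|\nabla_\omega z|^2-(N-2)z^2}{\cos^2\theta}+o(1)\Big(\int_\Sigma\frac{z^2}{\cos\theta}+\int_{\partial\Sigma}z^2\Big).
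\]
The function $z$ has mean zero in $\omega$, and $N-2$ is the first nonzero eigenvalue of $S^{N-2}$. So the second term is nonnegative. For the same reason, $(N-2)\int z^2/\cos^2\theta\le\|z\|^2$. With the trace inequality, this proves \eqref{QA}.

\smallskip
{\bf Step 3.} \emph{We have $\|z\|\le CE$.} For fixed $(t,\omega)$, the one-dimensional Hardy inequality gives
\[
\int_0^{\pi/2}\gamma^2\cos^N\theta\,d\theta\le C\gamma(t,0,\omega)^2+C\int_0^{\pi/2}\gamma_\theta^2\cos^N\theta\,d\theta.
\]
Multiply by $\mu^2$ and integrate. By \eqref{close} and \eqref{bv}, $\int_\Sigma z^2\le C(J+A)$. Since $\|z\|^2\le Q+C\int_\Sigma z^2$, \eqref{QA} yields
\[
\|z\|^2\le C_1Q+CJ
\]
with some $C_1>0$. On the other hand, $z_0=\beta(\theta)z(t,0,\omega)$ satisfies $\|z_0\|^2\le CJ$ by \eqref{bv}. Taking $\phi=z-z_0$ in \eqref{green}, we find
\[
Q\le CE\|z\|+o(1)(E+\|z\|)^2.
\]
The last two inequalities give $\|z\|\le CE$.

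\smallskip
{\bf Step 4.} \emph{A lower bound for $Q$.} By \eqref{hP} and \eqref{bv},
\[
\gamma(t,0,\omega)=-\rho(t)\big(P^\perp(\omega)+o(1)\big)\qquad\text{for }t\le T-1.
\]
Let $I\subset(-\infty,T-1]$ be an interval of length one. The Poincar\'e trace inequality on the rectangle $I\times(0,\frac\pi4)$ gives, for each $\omega$,
\begin{align*}
\int_I\int_0^{\pi/4}(\gamma_t^2+\gamma_\theta^2)\,d\theta\,dt&\ge c\min_{d\in\R}\int_I|\gamma(t,0,\omega)-d|^2\,dt\\
&\ge\big(cP^\perp(\omega)^2-o(1)\big)\int_I\rho^2\,dt.
\end{align*}
The second inequality holds because $\rho$ is a multiple of $e^{(k-1)t}$ with $k\ge2$, so its distance in $L^2(I)$ from the constants is a fixed fraction of its norm. On the rectangle, $\psi$ and $\mu$ are comparable to a single constant. We multiply by its square, integrate in $\omega$, and sum over a partition of $(-\infty,T-1]$. By \eqref{slow}, \eqref{QA} and Step 3,
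\begin{equation}\label{Qlow}
Q\ge c\,\|P^\perp\|^2_{L^2(S^{N-2})}\,J-o(1)E^2.
\end{equation}

\smallskip
{\bf Step 5.} \emph{Expansion of \eqref{poh}.} By \eqref{slow}, inserting the factor $\chi^2$ in the integral in \eqref{poh} changes it by $o(1)\mu(0)^2$. By Taylor's formula and the last estimate in \eqref{close},
\[
w_\theta(t,h,\omega)=(\psi+v_\theta)(t,0,\omega)+o(1)\rho\mu\qquad\text{for }t\le T.
\]
Since $\psi$ is independent of $\omega$ and $v_\theta$ has mean zero, \eqref{poh} becomes
\begin{equation}\label{expand}
c\mu(0)^2+\int_{\partial\Sigma}\chi^2\big(\bar h_t\psi^2+2h_t^\perp\psi v_\theta+h_tv_\theta^2\big)\le o(1)E^2.
\end{equation}

By \eqref{close},
\[
v_\theta(t,0,\omega)^2\le C\int_0^{\pi/4}\big(v_\theta^2+|v_\theta v_{\theta\theta}|\big)\,d\theta\le o(1)\mu\int_0^{\pi/4}|v_\theta|\,d\theta.
\]
So the term with $h_tv_\theta^2$ is bounded in absolute value by $o(1)\int_\Sigma\rho\mu|z_\theta|=o(1)E^2$. For the middle term, \eqref{bv} gives
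\[
\int_{\partial\Sigma}\chi^2h_t^\perp\psi v_\theta=-(k-1)\int_{\partial\Sigma}zz_\theta+\int_{\partial\Sigma}\chi\xi_2z_\theta=(k-1)Q+o(1)E^2.
\]
Here we used \eqref{green} with $\phi=z$, and then with $\phi=\beta\chi\xi_2$, whose norm is $o(1)E$. Substituting this and \eqref{Qlow} in \eqref{expand}, and absorbing $o(1)\mu(0)^2$ on the left, we obtain \eqref{keyineq}.
\end{proof}

\begin{rem}
Once the solutions are uniformly bounded, the proof of Theorem \ref{non} uses only that $f\in C^{1,\alpha}_{loc}$, $f(0)=0$ and $f'(0)<N-1$. Hence Theorem \ref{non} also holds, with $\kappa=\frac N2$, in the reversed range $0\le s_1<s_2<2$, $\lambda<0$. There $f<0$ on some interval $[M,\infty)$, and testing with $(w-M)^+$ gives $w\le M$.
\end{rem}

\section{The Case $s_2=0$}

It remains to complete Lemmas \ref{compact} and \ref{bound} when $s_2=0$. Write $s=s_1$, $p=p_1$ and $2^*=\frac{2N}{N-2}$, and let $S_N$ be the best Sobolev constant. Put $g(\e)=\e^2|\log\e|$ if $(N,s)=(4,2)$, and $g(\e)=\e^s$ otherwise. Assumption \eqref{range} gives $\lambda>0$ and
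\begin{equation}\label{gain}
\e^{N-2}=o(g(\e))\qquad\text{as }\e\to0.
\end{equation}

\begin{proof}[End of the proof of Lemma \ref{compact}]
Test $\varPhi$ with a truncated Sobolev extremal of width $\e$ centered at $e_N$. The computation of Brezis and Nirenberg \cite{BN} gives
\[
c_1\le\tfrac1NS_N^{N/2}+C\e^{N-2}-c\,g(\e).
\]
By \eqref{gain}, $c_*\le c_1<\frac1NS_N^{N/2}$.

Suppose that $W=0$. Translate so that $t_n=0$, and take $\chi(t)\in C_0^\infty(\R)$ with $\chi=1$ on $[0,1]$. Since $\varPhi'(w_n)(\chi^2w_n)\to0$, Rellich's theorem and the Sobolev and H\"older inequalities give
\[
S_N\|\chi w_n\|_{L^{2^*}}^2\le\int\chi^2(w_n^+)^{2^*}+o(1)\le\|\chi w_n\|_{L^{2^*}}^2\|w_n^+\|_{L^{2^*}}^{2^*-2}+o(1).
\]
By \eqref{nonvan}, $\liminf\int(w_n^+)^{2^*}\ge S_N^{N/2}$. Since $\lambda>0$,
\[
c_*=\lim\big(\varPhi(w_n)-\tfrac12\varPhi'(w_n)w_n\big)\ge\tfrac1NS_N^{N/2},
\]
which is a contradiction.
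\end{proof}

For Lemma \ref{bound} we return to $u$ and to the Euclidean metric, and we use moving spheres in the manner of Chen-Lin \cite{CL} and Li-Zhang \cite{LZ}. Let $u$ solve \eqref{eq}, let $\xi\notin\partial\Omega$, and let $0<\varrho<R\le|\xi|/2$. Set
\begin{gather*}
x^\varrho=\xi+\frac{\varrho^2(x-\xi)}{|x-\xi|^2},\qquad u_\varrho(x)=\Big(\frac{\varrho}{|x-\xi|}\Big)^{N-2}u(x^\varrho),\\
A_\varrho=\{x\in\Omega\mid\varrho^2/R<|x-\xi|<\varrho\}.
\end{gather*}

\begin{lem}\label{spheres}
Let $\varrho_0=\dist(\xi,\Omega)<\varrho_1<R$. Suppose that, for all $\varrho\in(\varrho_0,\varrho_1]$, the inversion $x\mapsto x^\varrho$ maps $A_\varrho$ into $\Omega$, and $u_\varrho>u$ on $\partial A_\varrho\setminus\partial B_\varrho(\xi)$. Then $|x-\xi|^au$ has nonnegative radial derivative, with respect to $\xi$, in $\Omega\cap B_{\varrho_1}(\xi)\setminus\{\xi\}$.
\end{lem}

\begin{proof}
The function $u_\varrho$ solves the equation of $u$ with $|x|^{-s}$ replaced by
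\[
\frac{|x^\varrho-\xi|^s}{|x-\xi|^s\,|x^\varrho|^s}.
\]
In $A_\varrho$ this coefficient is at least $|x|^{-s}$, because $|x-\xi|/|x|$ increases along rays from $\xi$ in $B_{|\xi|/2}(\xi)$. Since $\lambda>0$, $u_\varrho$ is a supersolution in $A_\varrho$. Where $u>u_\varrho$, we therefore have $-\Delta(u-u_\varrho)\le C(u-u_\varrho)$, with $C$ independent of $\varrho$.

The maximum principle for sets of small measure \cite{BeN} gives $u_\varrho\ge u$ in $A_\varrho$ for $\varrho$ near $\varrho_0$. Whenever this inequality holds, it is strict in $A_\varrho$, by the boundary assumption and the strong maximum principle. For nearby radii it then holds outside a set of small measure, and hence everywhere. So $u_\varrho\ge u$ in $A_\varrho$ for all $\varrho\in(\varrho_0,\varrho_1]$. Differentiating at $|x-\xi|=\varrho$ gives the conclusion.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{bound}]
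Suppose that $M=M_n\to\infty$. Dilate so that $|x|^au$ attains its maximum at a point $x_n$ with $|x_n|=1$, and call the new domain $\Omega$. These domains are uniformly smooth in $B_{1/2}(x_n)$, and $u\le CM$ there. Let $\e=M^{-2/(N-2)}$. The half-space limit has already been excluded. By the classification of Caffarelli, Gidas and Spruck \cite{CGS},
\[
M^{-1}u(x_n+\e y)\to V(y)=\Big(1+\frac{|y|^2}{N(N-2)}\Big)^{-a}\qquad\text{in }C^2_{loc}(\R^N).
\]

{\bf Step 1.} \emph{The points $x_n$ stay away from $\partial\Omega$.} Suppose not. Fix a small $r>0$, and let $\xi$ lie at distance $r$ from $\Omega$, on the outer normal at the boundary point nearest to $x_n$. In $B_{3r}(\xi)$ the boundary is nearly flat, so a ray from $\xi$ which meets $\overline\Omega$ there enters $\Omega$ and stays in it. Lemma \ref{spheres} applies with $R=3r$ and $\varrho_1=3r/2$, since then $A_\varrho=\Omega\cap B_\varrho(\xi)$. In the limit, $V$ is nondecreasing in some direction on all of $\R^N$, which is false.

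So we can fix $R_0\le\frac14$ with $B_{2R_0}(x_n)\subset\Omega$. All balls below are centered at $x_n$.

\smallskip
{\bf Step 2.} \emph{For each fixed $R\le R_0$, $\min_{\partial B_R}u\le C/M$.} Suppose that $M\min_{\partial B_R}u\to\infty$. Take $\xi=x_n$ and fix $\Lambda>0$. For $\varrho\le\Lambda\e$, $|x-\xi|=\varrho^2/R$ and large $n$,
\[
u_\varrho(x)\ge(R/\Lambda)^{N-2}M^2\min_{\partial B_R}u>u(x).
\]
By Lemma \ref{spheres}, $|y|^aV$ is radially nondecreasing for $|y|<\Lambda$. This is false for large $\Lambda$.

\smallskip
{\bf Step 3.} Apply Green's representation in $B_{2R_0}$ at a minimum point of $u$ on $\partial B_{R_0}$. By Step 2, $\int_{B_{R_0}}u^{2^*-1}\le C/M$, and hence $\int_{B_{R_0}}u^{2^*}\le C$.

Divide $B_{R_0}\setminus B_{R_0/2}$ into a large fixed number of concentric annuli. Along a subsequence, $\int u^{2^*}$ is so small on one of them that, by \cite{BK} and elliptic estimates, $u$ is uniformly bounded near its middle sphere $\partial B_R$. Harnack's inequality, Step 2 and gradient estimates give $u+|\nabla u|\le C/M$ on $\partial B_R$. Pohozaev's identity in $B_R$ now reads
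\[
\frac{\lambda s}{p+1}\int_{B_R}\Big(1-\frac{(x-x_n)\cdot x}{|x|^2}\Big)\frac{u^{p+1}}{|x|^s}\,dx=O(M^{-2})=O(\e^{N-2}).
\]
The factor in parentheses is at least $\frac23$. The ball $B_\e$ alone contributes at least $c\e^NM^{p+1}=c\e^s$ to the left side. If $(N,s)=(4,2)$, superharmonicity in $B_{2R_0}$ gives $u\ge c\e|x-x_n|^{-2}$ in $B_R\setminus B_\e$, so the left side is at least $c\e^2|\log\e|$. In every case $g(\e)\le C\e^{N-2}$, which contradicts \eqref{gain}.
\end{proof}

\end{document}
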